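\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Ai}{\operatorname{Ai}}
\begin{document}

\begin{center}
{\large\bf Real and complex energy levels of spinless particles\\ in linear and other potential wells}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We study the Klein-Gordon equation with a vector potential $-gW(|x|)$ whose profile has a convex reciprocal $1/W$. The linear, square, cusp, Woods-Saxon, Gaussian and cut-off Coulomb wells are all of this kind. In one dimension, and in every partial wave in three or more dimensions, we prove that each energy level, however highly excited, folds back at most once as the depth $g$ varies. This gives the exact number of complex eigenvalues at all depths outside a discrete set, which is empty for short-range wells in one dimension. For the linear well we obtain all the eigenfunctions and the asymptotic form of the critical depths. A two-step well shows that monotonicity of $W$ is not enough, which disproves a published concavity statement.

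\medskip
\noindent{\bf PACS:} 03.65.Ge; 03.65.Pm.

\section{Introduction}

A deep electrostatic well can bind both a spinless particle and its antiparticle. Schiff, Snyder and Weinberg [1] found for the square well that the two levels meet at a critical depth, beyond which their energies are complex. A complex energy is an exponentially growing mode of the field. It is therefore natural to ask how many such modes a well has, and whether they can disappear when it is made deeper.

The effect has been examined in solvable models, among them the square well [1,\,2], the Woods-Saxon and cusp wells [3], and a family interpolating between square and cusp [4]. Mur and Popov [5] studied the levels near the lower continuum by an effective range expansion. Langer, Najman and Tretter [6] gave the general operator theory, in which an index bounds the number of complex eigenvalues from above. Koll\'ar and Miller [7] relate such indices to eigenvalue curves, and R\"osler and Tretter [8] give enclosures and a convergent algorithm. An index formula gives the exact number only when the signatures of all the real eigenvalues are known.

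The closest work is that of Hall and Harb [9], from whom we take the idea of writing the depth as a function $g=G(E)$ of the energy. Their Theorem II.2 and the remark following it assert that $G$ is concave for every state of every monotone well. In Section 4 we show that $G$ need not even be unimodal in that generality, so a further hypothesis and a different argument are needed.

Rao and Kagali [10] reduced the equation for the finite-range linear well to the parabolic cylinder equation and exhibited a solution inside the well. They did not match it to the exterior solutions or determine the energies. In the present paper we classify the real and complex spectrum of this well and of all wells with convex reciprocal. The main step is to show that every stationary point of every curve $G$ is a strict maximum. A shape condition plays a similar role in the theorem of Klaus and Shaw [11] on the Zakharov-Shabat system.

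\section{The Klein-Gordon Equation with a Reciprocally Convex Potential}

With $\hbar=c=1$ and $m>0$, the stationary equation in vector coupling is
\[
[\Delta+(E-V)^2-m^2]\Psi=0,\qquad V=-gW(r),\quad g>0 .
\]
By a {\it well} we mean a bounded non-increasing function $W$ on $[0,\infty)$ that is positive near $0$ and tends to $0$ at infinity. It is {\it reciprocally convex} if $1/W$ is convex, with the value $+\infty$ where $W=0$. Every log-concave well has this property. So do $(1+r^2)^{-1}$, $(1+r)^{-1}$ and the potentials of a uniformly charged sphere or ball.

After separating parity or angular momentum, we work on the half-line $x=-r<0$ with
\begin{equation}\label{kg}
\psi''+q\psi=0,\qquad q=f^2-m^2-\frac{L}{r^2},\qquad f=E+gW(r).
\end{equation}
Primes on functions of $x$ denote $d/dx$. In one dimension $L=0$, and either $\psi'(0)=0$ or $\psi(0)=0$. In dimension $d\ge3$ we have $L=(\ell+\frac{d-1}2)(\ell+\frac{d-3}2)$, and $\psi$ is the regular solution, which behaves like $r^{1/2+\sqrt{L+1/4}}$ at the origin. We fix one such {\it channel}; any $L\ge0$ is allowed. An {\it eigenvalue} is a real or complex $E$ for which (\ref{kg}) has a non-zero square integrable solution obeying the condition at the origin. For real $E$ we take $\psi$ real and call $C=\int f\psi^2dx$ its {\it charge}. Particle states have $C>0$ and antiparticle states have $C<0$.

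\subsection{The level curves}

Here $W$ is any well. Let $|E|<m$ and $\kappa=\sqrt{m^2-E^2}$. The Schr\"odinger operator $H(E,g)=-d^2/dx^2-q$ has essential spectrum $[\kappa^2,\infty)$. Let $\mu_n(E,g)$, $n\ge0$, be its min-max values. When $\mu_n<\kappa^2$, it is a simple eigenvalue, analytic in $(E,g)$, whose normalized eigenfunction $\psi$ has $n$ zeros in $x<0$. First order perturbation theory gives
\begin{equation}\label{first}
\partial_E\mu_n=-2\int f\psi^2dx ,
\end{equation}
and, where $\mu_n=0$,
\begin{equation}\label{mug}
g\,\partial_g\mu_n=-\int\Big[\psi'^2+\Big(\kappa^2+\frac L{r^2}+g^2W^2\Big)\psi^2\Big]dx<0 .
\end{equation}
Now $\mu_n>0$ at $g=0$, and $\mu_n<0$ for large $g$, uniformly in $E$. Hence $\mu_n$ vanishes at exactly one depth $g=G_n(E)$. The functions $G_0<G_1<\cdots$ are bounded and analytic, and the eigenvalues in $(-m,m)$ are the solutions of $G_n(E)=g$.

By (\ref{first}) and (\ref{mug}), $dG_n/dE$ has the sign of $-C$. In particular it is negative for $E\ge0$. At a stationary point, $d^2G_n/dE^2$ has the sign of $\partial_E^2\mu_n$. We define the {\it critical depths}
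\[
g_n=\sup_{|E|<m}G_n(E).
\]

We call the problem {\it short-range} if $L=0$ and $\int_0^\infty rW\,dr<\infty$. In that case the Volterra equation for the solution asymptotic to $e^{\kappa x}$ gives
\[
|e^{-\kappa x}\psi(x)-1|\le\exp\Big(\int_{|x|}^\infty r\,(2mgW+g^2W^2)\,dr\Big)-1 ,\qquad |E|\le m .
\]
As $E\downarrow-m$ along $G_n$, the integral $\int gW\psi^2$ stays bounded while $\int\psi^2\to\infty$. Thus $C<0$ near $-m$, and $G_n$ attains its maximum. At $E=\pm m$ one solution tends to $1$ and a second grows linearly, so $\pm m$ are not eigenvalues.

\subsection{The curvature at a stationary point}

Let $W$ be reciprocally convex, and suppose that $\mu_n=0$ and $C=0$. We shall prove in six steps that
\begin{equation}\label{goal}
\partial_E^2\mu_n\le-2 .
\end{equation}

\medskip\noindent{\it Step 1. An identity.}
Since $C=0$, we have $E<0$. The function $f$ is non-decreasing in $x$, and there is a finite $x_0<0$ with $f\le0$ to its left and $f>0$ to its right. Put
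\[
Q(x)=\int_x^0f\psi^2=-\int_{-\infty}^xf\psi^2\ge0 .
\]
For $x<x_0$ we have $q<0$, so $(\psi\psi')'=\psi'^2-q\psi^2>0$. We may therefore assume that $\psi,\psi'>0$ on $(-\infty,x_0]$.

The function $\chi=\partial_E\psi$ satisfies
\begin{equation}\label{chi}
\chi''+q\chi=-2f\psi,\qquad \partial_E^2\mu_n=-2-4\int f\psi\chi .
\end{equation}
Since $C=0$, we may add a multiple of $\psi$ to $\chi$ so that $\chi(x_0)=0$. Let $\phi$ be the solution of (\ref{kg}) with
\[
\psi\phi'-\psi'\phi=1,\qquad \phi(x_0)=\frac1{2\psi'(x_0)} ,
\]
and put $M(x)=\int_{x_0}^xf\psi\phi$. The product $\psi\phi$ is bounded near the origin.

Equation (\ref{chi}) gives $\psi\chi'-\psi'\chi=2Q$. Hence $\chi/\psi=-2\int_x^{x_0}Q/\psi^2$ for $x<x_0$, and interchanging the integrations gives $\int_{-\infty}^{x_0}f\psi\chi=2\int_{-\infty}^{x_0}Q^2/\psi^2$.

For $x>x_0$ write $\chi=B\psi+2Q\phi$, where $B=\chi\phi'-\chi'\phi$. Then $B'=2f\psi\phi$, and $B=-Q/(\psi\psi')$ at $x_0$. Integrating by parts with $Q'=-f\psi^2$ and $Q(0)=0$, we obtain
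\begin{equation}\label{id}
\int_{-\infty}^0 f\psi\chi=\Big[2\int_{-\infty}^{x_0}\frac{Q^2}{\psi^2}-\frac{Q^2}{\psi\psi'}(x_0)\Big]+4\int_{x_0}^0f\psi^2M .
\end{equation}
It suffices to show that the bracket and $M$ are non-negative.

\medskip\noindent{\it Step 2. The bracket.}
On $(-\infty,x_0)$ both $|f|$ and $q$ are non-increasing. For $t>0$ the Wronskian $\psi'(x)\psi(x-t)-\psi(x)\psi'(x-t)$ vanishes at $-\infty$ and has derivative $[q(x-t)-q(x)]\psi(x)\psi(x-t)\ge0$. Thus $\psi'/\psi$ is non-decreasing and $\psi(x-t)/\psi(x)$ is non-increasing in $x$. It follows that
\[
\frac{Q(x)}{\psi(x)^2}=\int_0^\infty|f(x-t)|\,\frac{\psi(x-t)^2}{\psi(x)^2}\,dt
\]
is non-increasing, and that $\psi(x_0-t)\ge\psi(x_0)\exp[-t\psi'(x_0)/\psi(x_0)]$. Therefore
\[
\int_{-\infty}^{x_0}\frac{Q^2}{\psi^2}\ge\frac{Q^2}{\psi^4}(x_0)\int_{-\infty}^{x_0}\psi^2\ge\frac{Q^2}{2\psi\psi'}(x_0),
\]
as required.

If $n=0$, then $\phi/\psi$ increases from a positive value, so $M\ge0$ and (\ref{goal}) follows. From now on $n\ge1$, and $\psi\phi$ changes sign.

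\medskip\noindent{\it Step 3. Convexity of the local wavelength.}
Write $(1-t)^{-1/2}=\sum c_jt^j$, where all $c_j>0$. With $Y=1/(gW)$, define
\[
Z_0=\sum_{j\ge0}c_j\,Y\,(2|E|Y+\kappa^2Y^2)^j,\qquad Z=\sum_{j\ge0}c_jL^j\,\frac{Z_0^{2j+1}}{r^{2j}} .
\]
Recall that $f>-m$. We have $Z_0=(f^2-m^2)^{-1/2}$ where $f>m$, and $Z=q^{-1/2}$ where $q>0$. Elsewhere they equal $+\infty$.

The first series is convex and non-decreasing in $r$, because $Y$ is. The function $z^{2j+1}r^{-2j}$ is jointly convex for $z,r>0$ and increasing in $z$, so $Z$ is convex as well. Hence $\{q>0\}$ is an interval. Let $(\alpha,\beta)$ be its interior in the variable $x$. Then $\alpha\ge x_0$, and $\beta=0$ exactly when $L=0$.

On $(\alpha,\beta)$ the functions $f$ and $q$ are locally Lipschitz. Put
\[
k=\sqrt q,\qquad\epsilon=\frac{k'}{2k^2}=-\frac{Z'}2,\qquad\omega=\frac fq,\qquad\gamma=\frac{\omega'}{2k\omega}.
\]
The function $\epsilon$ is {\it non-increasing}, and we take it left-continuous. From $2ff'=q'+2L/r^3$ we get, almost everywhere,
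\begin{equation}\label{gam}
\gamma=\epsilon\Big(\frac q{f^2}-2\Big)+\frac{L}{r^2f^2}\cdot\frac1{2kr},\qquad 0<\frac q{f^2}<1,\quad 0\le\frac L{r^2f^2}<1 .
\end{equation}

The product $\psi\psi'$ is non-decreasing where $q\le0$. So it is positive on $(-\infty,\alpha]$ and, if $L>0$, negative on $[\beta,0)$. All zeros of $\psi$ and $\psi'$ in $x<0$ thus lie in $(\alpha,\beta)$. Let $x_1$ be the first zero of $\psi'$. If $L=0$, put $x_2=0$. If $L>0$, the last zero of $\psi$ in $x<0$ is followed by a zero of $\psi'$, and we choose between them a point $x_2$ at which $\psi'=k\psi$.

\medskip\noindent{\it Step 4. The centrifugal term.}
We claim that
\begin{equation}\label{bounds}
\epsilon\ge-\tfrac18,\qquad\gamma\le\tfrac12\qquad\text{a.e. on }(\alpha,x_2).
\end{equation}
For $L=0$ this is immediate, since $\epsilon\ge0$ and $\gamma\le0$.

Let $L>0$, $r_2=|x_2|$ and $k_2=k(x_2)$. Suppose that $\tilde q\ge q$ on $(0,r_2]$, and that $A$ is a solution of $A_{rr}+\tilde qA=0$, smooth on $[0,r_2]$ and positive on $(0,r_2]$. The Wronskian of $A$ and $\psi$ vanishes at the origin, and $\psi$ has no zero in $(0,r_2]$. Sturm comparison therefore gives
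\begin{equation}\label{sturm}
A_r/A\le\psi_r/\psi=-k_2\qquad\text{at }r_2 .
\end{equation}

Let $P$ be the right derivative of $q$ with respect to $r$ at $r_2$, so that $\epsilon(x_2)=-P/(4k_2^3)$. For the first inequality in (\ref{bounds}) we need only consider $P>0$. Let $T(r)\le Z_0(r)$ be the right tangent to $Z_0$ at $r_2$, with slope $t\ge0$. Put $\lambda=r/T$ and $\hat q=T^{-2}-L/r^2$. Then
\[
r^2\hat q=\lambda^2-L,\qquad r^3\hat q_r=2(L-t\lambda^3),\qquad r^4\hat q_{rr}=6(t^2\lambda^4-L).
\]
At $r_2$ we have $\hat q=k_2^2$ and $\hat q_r=P$. Hence $t\lambda^3<L<\lambda^2$ there, which implies $t\lambda<1$ and $t^2\lambda^4<L$. It follows that $T(0)=T(r_2)(1-t\lambda(r_2))>0$. So $\lambda$ is positive and increasing on $(0,r_2]$, and $\hat q$ is concave there. Consequently
\[
q\le\hat q\le k_2^2+P(r-r_2),\qquad0<r\le r_2 .
\]

Put $s=k_2^2P^{-2/3}$ and suppose that $s\le1.6$. The first zero of $\Ai$ is $-2.338\ldots$, so (\ref{sturm}) applies to $A=\Ai(-s-P^{1/3}(r-r_2))$. It gives $R(s)\ge\sqrt s$, where $R(s)=\Ai'(-s)/\Ai(-s)$. But $dR/ds=s+R^2>0$, and the tabulated values [12]
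\[
\Ai'(-1)=-0.010\ldots,\quad \Ai(-1.6)=0.429\ldots,\quad\Ai'(-1.6)=0.378\ldots
\]
show that $R<0$ on $[0,1]$ and $R<1$ on $[1,1.6]$. This is a contradiction. Thus $s>1.6$, and $\epsilon\ge\epsilon(x_2)=-1/(4s^{3/2})>-1/8$ on $(\alpha,x_2)$.

To bound $\gamma$, fix $x\in(\alpha,x_2)$. If $\epsilon(x)<0$, then $k$ decreases on $(x,\beta)$, so $k(x)\ge k_2$ and $q\le k_2^2$ for $r\le r_2$. Comparison with $A=\sin k_2r$ gives $k_2r_2\ge3\pi/4$. Hence $kr>2$ at $x$, and (\ref{gam}) gives $\gamma\le\frac14+\frac14$.

If $\epsilon(x)\ge0$, let $K^2$ be the supremum of $q$ on $(x,0)$. Comparison with $\sin Kr$ gives $Kr_2>\pi/2$, and convexity of $Z$ gives $1/K\ge Z(x)-2\epsilon(x)r$. So
\[
\gamma\le-\epsilon+\frac Z{2r}\le\frac1{2Kr}<\frac1\pi .
\]
This proves (\ref{bounds}).

\medskip\noindent{\it Step 5. A bound that survives the oscillations.}
Define
\[
u=\frac{q\psi\phi+\psi'\phi'}k,\qquad v=\frac{q\psi\phi-\psi'\phi'}k,\qquad w=(\psi\phi)' .
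\]
Equation (\ref{kg}) and the Wronskian give, on $(\alpha,\beta)$,
\begin{equation}\label{uvw}
w^2+v^2=1+u^2,\qquad w'=-2kv,\qquad u'=-\epsilon\,w' .
\end{equation}
The choice of $\phi$ makes $w(x_0)=2$. On $[x_0,x_1)$ the functions $\psi,\psi',\phi,\phi'$ are positive. Hence $u>0$ on $(\alpha,x_1]$. Also $w'=2(\psi'\phi'-q\psi\phi)\ge0$ on $(x_0,\alpha)$, so $w(\alpha)\ge2$.

Let $w_*=\sqrt{1+(5/3)^2}<2$. Take $x<x_2$ such that $u>0$ on $(\alpha,x]$. If $w(x)\ge w_*$, then $u(x)\ge5/3$ by (\ref{uvw}). Otherwise let $\xi\in(\alpha,x)$ be the last point before $x$ with $w=w_*$. Then $u(\xi)\ge5/3$, and since $\epsilon$ is non-increasing,
\[
u(x)-u(\xi)=\epsilon(x)\,(w_*-w(x))-\int_{(\xi,x)}(w_*-w)\,d\epsilon\ \ge\ \epsilon(x)\,(w_*-w(x)).
\]
If $\epsilon(x)\ge0$, this again gives $u(x)\ge5/3$. If $\epsilon(x)<0$, we use $|w|\le1+u$ to get $u\ge\frac53-\frac18(3+u)$, that is, $u\ge31/27$. By continuity $u$ never reaches zero, and on all of $(\alpha,x_2)$
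\begin{equation}\label{ub}
u\ge\tfrac98,\qquad\text{and}\qquad u\ge\tfrac53\ \text{ where }\epsilon\ge0 .
\end{equation}

\medskip\noindent{\it Step 6. Positivity of $M$.}
Clearly $M\ge0$ on $[x_0,x_1]$. Introduce the doubled Pr\"ufer angle by $\tan(\theta/2)=-\psi'/(k\psi)$ and $\theta(x_1)=0$. Equation (\ref{kg}) and the identity $ku\psi^2=\psi\psi'+(\psi'^2+q\psi^2)\psi\phi$ give
\begin{equation}\label{pr}
\theta'=2k(1-\epsilon\sin\theta),\qquad2k\,\psi\phi=u(1+\cos\theta)+\sin\theta .
\end{equation}
For any smooth function $h(\theta)$ it follows that $(4M-\omega h)'=2k\omega\Lambda$, where
\[
\Lambda=u(1+\cos\theta)+\sin\theta-(1-\epsilon\sin\theta)\,\frac{dh}{d\theta}-\gamma h .
\]

Let $x_3>x_1$ be the first point with $\theta=\pi/2$. It precedes the first zero of $\psi$, and $0\le\theta\le\pi/2$ on $[x_1,x_3]$. On this interval take $h=2\sin\theta$. By (\ref{bounds}) and (\ref{ub}),
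\[
\Lambda\ge\tfrac98(1+\cos\theta)-\tfrac94\cos\theta\ge0 .
\]

We have $\epsilon(x_3)\le1$, since otherwise $\theta$ would be decreasing just before $x_3$. Thus $\epsilon\le1$ on $[x_3,x_2)$. There we take $h=1+\sin\theta$, which agrees with the previous choice at $x_3$. Now
\[
\Lambda=(u-1)(1+\cos\theta)+(1-\gamma)(1+\sin\theta)+\epsilon\sin\theta\cos\theta .
\]
If $\epsilon<0$, then $\Lambda\ge\frac18(2-\sqrt2)-\frac1{16}>0$. If $0\le\epsilon\le1$, the last term is at least $-\frac12$. It is negative only when one of $\sin\theta$, $\cos\theta$ is positive, and then the first two terms add up to at least $\frac12$.

So $\Lambda\ge0$ in all cases, and $4M\ge\omega h\ge0$ on $[x_1,x_2)$. This finishes the case $L=0$. If $L>0$, then (\ref{pr}) gives $2k\psi\phi=u-1>0$ at $x_2$. Since $\phi/\psi$ increases on $[x_2,0)$, so does $M$. Hence $M\ge0$ throughout, and (\ref{goal}) follows from (\ref{chi}) and (\ref{id}).

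\medskip
Every stationary point of $G_n$ is thus a strict maximum. Two of them would enclose a minimum, so we have proved the following.

\begin{theorem}
Let $W$ be reciprocally convex. In every channel with $L\ge0$ and for every $n\ge0$, the curve $G_n$ has at most one stationary point. If there is one, it is a non-degenerate maximum at an energy $E_n\in(-m,0)$, with particle states to its right and antiparticle states to its left. If there is none, $dG_n/dE<0$ throughout. In a short-range problem the maximum exists for every $n$.
\end{theorem}

\subsection{The number of complex eigenvalues}

We use the following standard form of Pontryagin's theorem (see [6]). Let $\mathcal A$ be self-adjoint in a Pontryagin space with $\nu$ negative squares. Then
\begin{equation}\label{pont}
\nu=N+\sum_z\nu_z .
\end{equation}
Here $N$ is the total algebraic multiplicity of the eigenvalues in the open upper half-plane. The sum runs over the real eigenvalues, and $\nu_z$ is the largest dimension of a non-positive subspace of the root space at $z$.

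Let $W$ be reciprocally convex, and fix $g$ such that $-m$ is not an eigenvalue. Choose $E_*\in(0,m)$ that is not an eigenvalue, and put $H_*=H(E_*,g)$ and $f_*=E_*+gW$. On pairs $\Psi=(\psi,\eta)$, with $\psi$ in the form domain of $H_*$ and $\eta\in L^2$, define
\[
[\Psi,\Psi]=\langle H_*\psi,\psi\rangle+\|\eta\|^2,\qquad\mathcal A\Psi=(\eta,\ H_*\psi-2f_*\eta).
\]
The space has $\nu=\#\{n:G_n(E_*)<g\}$ negative squares. On its natural domain $\mathcal A$ is symmetric and boundedly invertible, hence self-adjoint. Its eigenvalues are $z=E-E_*$, where $E$ is an eigenvalue of (\ref{kg}). Each eigenspace is spanned by one vector $\Psi_0=(\psi,z\psi)$. For real $E$ and $\|\psi\|=1$ we find
\[
[\Psi_0,\Psi_0]=2zC .
\]

If $C\ne0$, there is no Jordan chain, and $\nu_z$ is $1$ for $zC<0$ and $0$ for $zC>0$. If $|E|<m$ and $C=0$, then $\Psi_1=(\chi,z\chi+\psi)$ satisfies $(\mathcal A-z)\Psi_1=\Psi_0$, and
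\[
[\Psi_1,\Psi_0]=z\Big(1+2\int f\psi\chi\Big)\ne0
\]
by (\ref{goal}). The chain therefore ends with $\Psi_1$. The root space has signature $(1,1)$, and $\nu_z=1$.

Eigenvalues $E>E_*$ have $C>0$ and contribute nothing to (\ref{pont}). There is no eigenvalue $E<-m$. Indeed, for such $E$ and large $r$, the function $q$ is positive and non-decreasing in $r$. Then $\psi_r^2+q\psi^2$ is non-decreasing and cannot be integrable.

The sum in (\ref{pont}) thus counts the solutions of $G_n(E)=g$ with $-m<E<E_*$ and $dG_n/dE\le0$. By Theorem 1, the $n$th curve gives exactly one such solution if $G_n(E_*)<g<g_n$, or if $g=g_n$ and the maximum is attained. Otherwise it gives none.

The case in which $g=g_n$ is not attained cannot occur. In that case $C>0$ along the curve, so the normalized eigenfunctions satisfy $G_n(E)\int W\psi^2>-E$. They are bounded in the form domain. Since $W$ tends to zero at infinity, a weak limit as $E\downarrow-m$ satisfies $g\int W\psi^2\ge m$. It is then an eigenfunction at $-m$, contrary to our choice of $g$. Subtracting the sum from $\nu$ now gives $N=\#\{n:g_n<g\}$.

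Finally, the excluded depths form a discrete set. The form $g^{-1}H(-m,g)$ is strictly decreasing in $g$, so the number of its negative eigenvalues rises whenever $g$ passes an excluded depth. This number is finite for each $g$, because $gW(2m-gW)$ is bounded, and non-negative for large $r$.

\begin{theorem}
Let $W$ be reciprocally convex, and fix a channel with $L\ge0$. Whenever $-m$ is not an eigenvalue, the number of eigenvalues with ${\rm Im}\,E>0$, counted with algebraic multiplicity, is
\begin{equation}\label{count}
N(g)=\#\{n\ge0:\ g_n<g\}.
\end{equation}
The condition excludes finitely many $g$ in any bounded interval, and none in a short-range problem. The eigenvalues in $(-m,m)$ are algebraically simple, except that $E_n$ has a Jordan block of size exactly two at $g=g_n$.
\end{theorem}

\section{The Klein-Gordon Equation with the Triangular Potential}

The well of [10] is $V(x)=-V_0(1-|x|/a)$ for $|x|\le a$, and zero outside. It is reciprocally convex and short-range, with $g=V_0$. For $-a\le x\le0$ put
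\[
F=\frac{V_0}a,\qquad b=\frac{m^2}{2F},\qquad\zeta=\sqrt{\frac2F}\,\big(E+F(x+a)\big).
\]
As in [10], the equation becomes $\psi_{\zeta\zeta}+(\zeta^2/4-b)\psi=0$. Two solutions with unit Wronskian are
\[
y_1=e^{-i\zeta^2/4}\,{}_1F_1\big(\tfrac14-\tfrac{ib}2;\tfrac12;\tfrac{i\zeta^2}2\big),\qquad
y_2=\zeta\,e^{-i\zeta^2/4}\,{}_1F_1\big(\tfrac34-\tfrac{ib}2;\tfrac32;\tfrac{i\zeta^2}2\big),
\]
of which the first is the one given in [10].

For $x\le-a$ an eigenfunction is a multiple of $e^{\kappa(x+a)}$ with ${\rm Re}\,\kappa>0$. This rules out real $E$ with $|E|\ge m$. Let $\zeta_a$ and $\zeta_0$ be the values of $\zeta$ at $x=-a$ and $x=0$, let $\sigma=\kappa/\sqrt{2F}$, and let a dot denote $d/d\zeta$. Matching at $x=-a$ gives
\begin{equation}\label{eig}
\psi=\big[\dot y_2(\zeta_a)-\sigma y_2(\zeta_a)\big]y_1(\zeta)-\big[\dot y_1(\zeta_a)-\sigma y_1(\zeta_a)\big]y_2(\zeta).
\end{equation}
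The real and complex eigenvalues are exactly the roots of
\begin{equation}\label{quant}
\dot\psi(\zeta_0)=0\quad\text{(even states)},\qquad\psi(\zeta_0)=0\quad\text{(odd states)},
\end{equation}
and $\psi$ extends to $x>0$ by parity.

We merge the two channels and write $\Gamma_j$ for the curve whose eigenfunctions have $j$ zeros on the whole line. Then $\Gamma_j<\Gamma_{j+1}$, so the maxima $V_j^c$ increase strictly. Fix $m$ and $a$. Sturm comparison gives $j\le1+2a(V_0+m)/\pi$, so $\Gamma_j\to\infty$ uniformly as $j\to\infty$.

As $V_0\to\infty$ we have $b=O(V_0^{-1})$ and $\zeta_a,\sigma=O(V_0^{-1/2})$, uniformly for real $|E|<m$. When these three parameters vanish, (\ref{eig}) is a positive multiple of $\zeta^{1/2}J_{-1/4}(\zeta^2/4)$. This function has asymptotic phase $\zeta^2/4-\pi/8$, with its successive zeros corresponding to the phases $\pi/2,3\pi/2,\ldots$.

The parabolic cylinder equation has a solution
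\[
\zeta^{-1/2}e^{i(\zeta^2/4-b\ln\zeta)}\big(1+O(\zeta^{-2})\big)
\]
that depends smoothly on $b$. The expansion is uniform for bounded real $b$ and may be differentiated in $\zeta$ [12, Ch.~19]. The coefficients of (\ref{eig}) with respect to this solution and its conjugate are smooth in $(b,\zeta_a,\sigma)$. The phase of $\psi$ at the origin is therefore
\[
\frac{\zeta_0^2}4-b\ln\zeta_0-\frac\pi8+O(V_0^{-1/2})=\frac{aV_0}2+aE-\frac\pi8+O(V_0^{-1/2}).
\]
On $\Gamma_j$ it equals $j\pi/2$. Hence $\Gamma_j(E)=(j+\frac14)\pi/a-2E+O(j^{-1/2})$ uniformly in $E$. Taking the supremum and applying Theorems 1 and 2, we arrive at the following.

\begin{theorem}
The eigenfunctions and eigenvalues of the triangular well are given by (\ref{eig}) and (\ref{quant}). For each $j\ge0$, the real eigenfunctions with $j$ zeros are exactly these:
\begin{itemize}
\item one particle state if $\Gamma_j(m-0)<V_0<V_j^c$;
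\item one antiparticle state if $\Gamma_j(-m+0)<V_0<V_j^c$;
\item one state of zero charge if $V_0=V_j^c$.
\end{itemize}
Both intervals are non-empty. All eigenvalues are real for $V_0\le V_0^c$. For $V_{j-1}^c<V_0\le V_j^c$ there are exactly $j$ complex conjugate pairs, counted with multiplicity. For fixed $m$ and $a$,
\[
V_j^c=2m+\Big(j+\frac14\Big)\frac\pi a+O(j^{-1/2}),\qquad j\to\infty .
\]
\end{theorem}

\section{The Klein-Gordon Equation with a Two-Step Potential}

We now show that monotonicity cannot replace reciprocal convexity. Consider the even states in one dimension with
\[
-V(x)=U_1\ \ (|x|<\delta),\qquad -V(x)=U_2\ \ (\delta\le|x|<\delta+l),
\]
and $V=0$ elsewhere. Fix $U_2>2m$, and put
\[
k=\sqrt{(E+U_2)^2-m^2},\qquad K=\sqrt{(E+U_1)^2-m^2}.
\]
Matching logarithmic derivatives at $x=-\delta$ gives the eigenvalue condition
\[
D\equiv\rho(E)-K\tan K\delta=0,\qquad\rho=-k\tan\Theta,\qquad\Theta=kl-\arctan\frac\kappa k .
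\]

For each $E$ let $l(E)\le\pi/k$ be the width at which $\Theta=\pi/2$. As $E\downarrow-m$ we have $d\kappa/dE\to+\infty$, so the partial derivative $\Theta_E$, evaluated at $l(E)$, tends to $-\infty$. Fix $E^\circ\in(-m,0)$ at which it is negative. As $l\downarrow l(E^\circ)$, the quantity $t=\Theta-\pi/2$ decreases to zero, and at $E^\circ$
\[
\rho_E\sim-k\Theta_E\,t^{-2}\to+\infty,\qquad\rho_{EE}\sim2k\Theta_E^2\,t^{-3}\to+\infty .
\]
We can therefore fix $l$ so that $\rho_{EE}(E^\circ)>0$ and $\rho_E(E^\circ)=p\pi$ for some positive integer $p$.

Now set $U_1=p\pi/\delta+c$. Then $K\delta=p\pi+(E+c)\delta+O(\delta^2)$. So $D$ extends analytically to $\delta=0$, where it equals $\rho(E)-p\pi(E+c)$. For one value of $c$ we have $D=D_E=0$ at $E=E^\circ$, $\delta=0$. The Jacobian of $(D,D_E)$ with respect to $(E,c)$ at that point is $p\pi\rho_{EE}\ne0$. By the implicit function theorem, for every small $\delta>0$ there are $E$ near $E^\circ$ and $U_1>U_2$ with
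\[
D=D_E=0,\qquad D_{EE}>0 .
\]

Take this potential as $-W$ and restore the coupling $g$. The usual formula for the variation of a logarithmic derivative gives, at $g=1$,
\[
D_g=-\frac1{\psi(-\delta)^2}\int(\partial_gq)\,\psi^2=\frac{\partial_g\mu_n}{\psi(-\delta)^2}<0 .
\]
Thus $d^2G_n/dE^2=-D_{EE}/D_g>0$. The two nearby zeros of $D$ are non-real for $g$ slightly below $1$ and real for $g$ slightly above $1$. By Section 2.1, $G_n$ increases near $-m$ and decreases for $E\ge0$, so it has a local maximum on each side of this minimum.

\begin{theorem}
There is a compactly supported monotone well in one dimension for which some $G_n$ has a non-degenerate local minimum and at least two local maxima. As the depth increases through the minimum, a pair of complex eigenvalues returns to the real axis.
\end{theorem}

\section{Results and Discussion}

For a reciprocally convex well, each level has a single critical depth and accounts for exactly one complex pair beyond it. Away from the discrete set in Theorem 2, the number of growing modes can therefore only increase with the depth. In three or more dimensions the total is the sum of (\ref{count}) over the partial waves, with their degeneracies. Only finitely many waves contribute, since $H(0,g)>0$ for large $L$. The two-step well shows that this picture, and the concavity statement of [9], fail for general monotone wells.

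For the linear well of [10] the classification holds at every depth, width and positive mass. As $V_0\to\infty$ the number of real bound states stays bounded, while the number of complex pairs is $aV_0/\pi+O(1)$.

Reciprocal convexity is a sufficient condition, and we do not claim that it is necessary. The proof does not cover asymmetric wells on the line, or the $s$-wave in two dimensions, where $L=-1/4$. It would be interesting to know whether a single fold persists in those cases.

\bigskip
\noindent{\large\bf References}

\begin{enumerate}
\renewcommand{\labelenumi}{[\arabic{enumi}]}
\item Schiff L I, Snyder H and Weinberg J (1940) On the existence of stationary states of the mesotron field {\it Phys. Rev.} {\bf 57} 315
\item Coutant A, Michel F and Parentani R (2016) Dynamical instabilities and quasi-normal modes, a spectral analysis with applications to black-hole physics, arXiv:1601.00868
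\item Villalba V M and Rojas C (2005) Bound states of the Klein-Gordon equation in the presence of short-range potentials, arXiv:hep-th/0508040
\item L\'opez E and Rojas C (2020) Bound states of a Klein-Gordon particle in presence of a smooth potential well, arXiv:2008.12718
\item Mur V D and Popov V S (1976) Bound states near the limit of the lower continuum (boson case) {\it Teor. Mat. Fiz.} {\bf 27} 81
\item Langer H, Najman B and Tretter C (2006) Spectral theory of the Klein-Gordon equation in Pontryagin spaces {\it Commun. Math. Phys.} {\bf 267} 159
\item Koll\'ar R and Miller P D (2012) Graphical Krein signature theory and Evans-Krein functions, arXiv:1209.3185
\item R\"osler F and Tretter C (2022) Computing Klein-Gordon spectra, arXiv:2210.12516
\item Hall R L and Harb H (2019) General comparison theorems for the Klein-Gordon equation in $d$ dimensions {\it Eur. Phys. J. Plus}, doi:10.1140/epjp/i2019-12833-5; numbering as in arXiv:1906.08762
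\item Rao N A and Kagali B A (2008) Eigenfunctions of spinless particles in a one-dimensional linear potential well, arXiv:0811.0858
\item Klaus M and Shaw J K (2002) Purely imaginary eigenvalues of Zakharov-Shabat systems {\it Phys. Rev. E} {\bf 65} 036607
\item Abramowitz M and Stegun I A (1965) {\it Handbook of Mathematical Functions} (New York: Dover) Chapters 9, 10 and 19
\end{enumerate}

\end{document}
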